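\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{fthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\gmod}{\text{-}\mathsf{gmod}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
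\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}

\title{An elementary proof of the monoidality of\\ Saito reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Kato's theorem that the Saito reflection functors of the Khovanov-Lauda-Rouquier algebras of symmetric Kac-Moody type are monoidal, preserve extension groups, and satisfy the braid relations. A reflection is realized as the exchange of the two factors of a polynomial, and the braid relations are deduced from monoidality.
\end{abstract}

\section*{Introduction}

The Saito reflection functors lift Lusztig's braid group action to modules over the Khovanov-Lauda-Rouquier (KLR) algebras. Kato constructed them geometrically, in type $\mathsf{ADE}$ in \cite{Kat14} and for every symmetric Kac-Moody algebra $\mathfrak g$ in \cite{Kat20}. Our purpose is to derive the main theorem of \cite{Kat20} from the defining relations of the KLR algebras and their standard consequences.

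Let $\{\al_i\}_{i\in I}$ be the simple roots of $\mathfrak g$, let $s_i$ be the simple reflections, and put $Q^+=\sum_i\mathbb Z_{\ge0}\al_i$. The graded modules over the KLR algebras $R_\beta$ ($\beta\in Q^+$) form a monoidal category under the induction product $\star$. Let ${}_iR_\beta$ (resp.\ ${}^iR_\beta$) be the quotient of $R_\beta$ by the idempotents of the words that begin (resp.\ end) with $i$. The reflection of quiver representations at $i$ gives a Morita equivalence between ${}^iR_\beta$ and ${}_iR_{s_i\beta}$, and the Saito reflection functor is the composite
$$\T_i: R_\beta\gmod\xrightarrow{\ {}^iR_\beta\otimes_{R_\beta}\bullet\ }{}^iR_\beta\gmod\xrightarrow{\ \cong\ }{}_iR_{s_i\beta}\gmod\hookrightarrow R_{s_i\beta}\gmod .$$

\begin{fthm}[Kato \cite{Kat20}; Theorems \ref{adj} + \ref{mon} + \ref{braid} + \ref{comp}]\label{fmain}
Let $i\in I$.
\begin{enumerate}
\item The functor $\T_i$ has a right adjoint $\T_i^*$;
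\item If $M\in{}^iR_\beta\gmod$ and $N\in{}_iR_{s_i\beta}\gmod$, then
$$\ext^*_{R_{s_i\beta}}(\T_iM,N)\cong\ext^*_{R_\beta}(M,\T_i^*N);$$
\item The functors $\{\T_j\}_{j\in I}$ satisfy the braid relations up to natural isomorphism, and so do $\{\T^*_j\}_{j\in I}$;
\item For $M_1\in{}^iR_{\beta_1}\gmod$ and $M_2\in{}^iR_{\beta_2}\gmod$, there is a natural and associative isomorphism
$$\T_i(M_1\star M_2)\cong\T_iM_1\star\T_iM_2 .$$
\end{enumerate}
\end{fthm}

The proof rests on two observations. Write $\beta=\gamma+n\al_i$ and $s_i\beta=\gamma+n'\al_i$, where $\gamma$ does not involve $\al_i$. There is a natural monic polynomial $\chi$ of degree $n+n'$ over the center of $R_\gamma$. If we keep only the words whose letters $i$ all stand at the right end, an ${}_iR_\beta$-module becomes an $R_\gamma$-module with a factorization $\chi=fg$ into factors of degrees $n$ and $n'$. Using the left end, an ${}^iR_{s_i\beta}$-module becomes an object of the same kind, with the roles of $f$ and $g$ exchanged. The first observation is that these two functors are fully faithful on projective modules and have the same image there. This gives the equivalence, with no relations between natural transformations to verify. Both functors are monoidal, and an induction on words transfers this to the equivalence.

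The second observation is that monoidality forces the braid relations. After two vertices are added to the quiver, the discrepancy between the two sides of a braid relation is controlled by a monoidal autoequivalence of the category of \emph{all} modules over the original KLR algebras. Such an autoequivalence is determined on two strands.

These arguments occupy \S\S1--5. They quote only the facts listed in Theorem \ref{std}, and they work over any field. Sheaves enter only in \S\ref{sgeom}, where we check that our functors are those of \cite{Kat20}. There we also reprove the two statements on which the geometric definition depends, so no result of \cite{Kat14,Kat20} is assumed.

The proof in \cite{Kat20} uses weights of mixed sheaves and the theory of canonical bases. McNamara \cite{M17} gave a short proof of 4) in type $\mathsf{ADE}$, starting from the geometric equivalence and using purity, formality and finite global dimension. There are two algebraic constructions, both valid in all symmetrizable types. Kashiwara-Kim-Oh-Park \cite{KKOP} use localizations of monoidal categories, affinizations and $R$-matrices. Murata \cite{Mur} builds actions of a parabolic $2$-quantum group by diagrammatic computation, and obtains the braid relations by comparing two such actions; he announces a comparison with Kato's functors for a later paper. Our \S\S1--5 need none of these tools.

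Several ingredients are borrowed. The functor $\V$ of \S\ref{sSRF} is modeled on Soergel's \cite{Soe}, and Theorem \ref{ff} is an analogue of the double centralizer property of tensor product categorifications (\cite{Web}, \cite[Theorem 5.1]{LW}). The exact sequence of Proposition \ref{KK}, resolutions like those of Corollary \ref{res}, and the vanishing of ${}_iR_\beta$ for $s_i\beta\notin Q^+$ are due to Vera \cite{Ver}, following Kang-Kashiwara \cite{KK}. Intertwining rules like Corollary \ref{rules} 1), 2) underlie \cite{Mur}, where monoidality is also proved by induction. Attaching a new vertex to $i$ is a device of \cite{KKOP}, used there for another purpose.

\section{Conventions and a change of rings}

Algebras and modules are graded and defined over $\C$, and functors commute with the shift $\sh1$ that raises degrees by one. Modules need not be finitely generated; $B\gmod$ is the category of the finitely generated ones. We write $\hom$ and $\ext$ for the sums of $\mathrm{Hom}$ and $\Ext$ over all shifts. The symbol $\cong$ denotes an isomorphism of degree zero, and $\simeq$ an isomorphism up to a shift that depends only on the weights involved.

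Consider two right exact functors that commute with direct sums. A morphism between their restrictions to finitely generated projective modules extends uniquely to all modules, and the extension of an isomorphism is an isomorphism. We call this \emph{extension from projectives}.

\begin{lem}[Rees]\label{rees}
Let $B$ be an algebra and $M$ a $B$-module. Let $L$ be a $B[x]$-module killed by a homogeneous monic polynomial in $x$ with coefficients in the center of $B$. Then $\ext^k_{B[x]}(L,M[x])\simeq\ext^{k-1}_B(L,M)$ naturally for all $k\ge0$, where $\ext^{-1}=0$.
\end{lem}

\begin{proof}
The polynomial acts invertibly on the span $M((x^{-1}))$ of the homogeneous Laurent series in $x^{-1}$. Hence $\ext^*_{B[x]}(L,M((x^{-1})))=0$. The quotient $M((x^{-1}))/M[x]$ is, up to shift, the coinduced module $\hom_B(B[x],M)$. Now use the long exact sequence.
\end{proof}

\section{The KLR algebras and their quotients}

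Let $(I,\Omega)$ be a quiver without loops. For $i\ne j$, let $h_{ij}$ be the number of arrows from $i$ to $j$, and put
$$a_{ij}=h_{ij}+h_{ji}=-(\al_i,\al_j),\qquad Q_{ij}(u,v)=(-1)^{h_{ij}}(u-v)^{a_{ij}} .$$
Put $(\al_i,\al_i)=2$ and $Q_{ii}=0$. The weight of a word $\bw=(m_1,\dots,m_\ell)$ in $I$ is $\sum_r\al_{m_r}$.

\begin{defn}[Khovanov-Lauda \cite{KL}, Rouquier \cite{R}]
Let $\beta\in Q^+$ have height $\ell$. The algebra $R_\beta$ is generated by orthogonal idempotents $e(\bw)$ with sum $1$, indexed by the words of weight $\beta$, by \emph{dots} $z_1,\dots,z_\ell$ that commute with each other and with the $e(\bw)$, and by \emph{crossings} $\tau_1,\dots,\tau_{\ell-1}$. With $\sigma_r=(r,r+1)$, the relations are
\begin{gather*}
\tau_re(\bw)=e(\sigma_r\bw)\tau_r,\qquad \tau_r\tau_s=\tau_s\tau_r\quad(|r-s|>1),\\
\tau_r^2e(\bw)=Q_{m_rm_{r+1}}(z_r,z_{r+1})e(\bw),\\
(\tau_rz_s-z_{\sigma_r(s)}\tau_r)e(\bw)=\delta_{m_r,m_{r+1}}(\delta_{s,r+1}-\delta_{s,r})e(\bw),\\
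(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\bw)=\delta_{m_r,m_{r+2}}\overline Q_{m_rm_{r+1}}(z_r,z_{r+1},z_{r+2})e(\bw),
\end{gather*}
where $\overline Q_{ij}(u,v,w)=(Q_{ij}(w,v)-Q_{ij}(u,v))/(w-u)$. The grading is given by $\deg z_r=2$ and $\deg\tau_re(\bw)=-(\al_{m_r},\al_{m_{r+1}})$.
\end{defn}

We call $m_r$ the color of the $r$-th strand, and we say that an $R_\beta$-module has weight $\beta$. Concatenation embeds $R_{\beta_1}\boxtimes R_{\beta_2}$ into $R_{\beta_1+\beta_2}$, with unit $e_{\beta_1,\beta_2}$. The product $\star$ is the left adjoint of $\Res_{\beta_1,\beta_2}=e_{\beta_1,\beta_2}(\bullet)$. We put $P_\bw=R_\beta e(\bw)$, so that $P_\bw\star P_\bn=P_{\bw\bn}$. The sum of the idempotents of the words that begin (resp.\ end) with $\bn$ is written $e(\bn,*)$ (resp.\ $e(*,\bn)$). The anti-involution fixing the generators makes the graded dual $M^\vee$ of a module into a module.

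\begin{thm}[{\cite[\S2]{KL}, \cite[\S3]{R}, \cite[Theorem 2.2]{LV}}]\label{std}
Let $M_1,M_2$ be modules of weights $\beta_1,\beta_2$.
\begin{enumerate}
\item Choose a reduced expression of each $w\in\mathfrak S_\ell$ to define $\tau_w$. Then $P_\bw$ is a free right $\C[z_1,\dots,z_\ell]$-module on the $\tau_we(\bw)$, and $\star$ is exact. The ring $Z_\beta$ of polynomials symmetric in the dots of each color is central in $R_\beta$, and $R_\beta$ is finite over it;
\item Let $\Pol_n=\C[z_1,\dots,z_n]$ and $\Sym_n=\Pol_n^{\mathfrak S_n}$. Divided differences give $R_{n\al_i}\cong\mathrm{End}_{\Sym_n}(\Pol_n)$. The element $\partial_n=\tau_{w_0}$ of the longest permutation satisfies $\partial_n(\Pol_n)=\Sym_n$;
\item {\rm(Mackey filtration)} The module $\Res_{\delta,\delta'}(M_1\star M_2)$ has a natural filtration indexed by the decompositions $\beta_r=\delta_r+\delta'_r$ with $\delta_1+\delta_2=\delta$. The subquotients are induced from
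$$\Res_{\delta_1,\delta_1'}M_1\boxtimes\Res_{\delta_2,\delta_2'}M_2\,\sh{-(\delta_1',\delta_2)}$$
by crossing the two middle blocks. The term without crossings is a submodule;
\item We have $\hom(N,M_1\star M_2)\simeq\hom(\Res_{\beta_2,\beta_1}N,M_2\boxtimes M_1)$ naturally.
\end{enumerate}
\end{thm}

No finiteness is needed in 4): the top Mackey quotient gives a map from $M_1\star M_2$ to the module coinduced from $M_2\boxtimes M_1$, and this map is unitriangular with respect to the coset representatives. Since $\star$ and $\Res$ are exact, both adjunctions also hold for $\ext^*$.

Reversal of words, together with $z_r\mapsto z_{\ell+1-r}$ and $\tau_r\mapsto-\tau_{\ell-r}$, is an automorphism of $R_\beta$ that reverses the order of $\star$. So each statement below has a \emph{mirror image}.

Fix $i\in I$. We always write
$$\beta=\gamma+n\al_i,\qquad s_i\beta=\gamma+n'\al_i,$$
where $\gamma$ does not involve $\al_i$, and similarly for $\beta_1,\beta_2$. Then $Z_\beta=Z_\gamma\otimes\Sym_n$. We define monic polynomials $\chi\in Z_\gamma[u]$ and $f\in\Sym_n[u]$, of degrees $n+n'$ and $n$, by
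$$\chi(u)e(\bw)=\prod_{m_r\ne i}(u-z_r)^{a_{im_r}}e(\bw),\qquad f(u)e(\bw)=\prod_{m_r=i}(u-z_r)e(\bw).$$

Put ${}_iR_\beta=R_\beta/(e(i,*))$, and let ${}_i\cC$ be the category of modules over these algebras. It is closed under $\star$ by the Mackey filtration. Projectivity of an object of ${}_i\cC$ refers to ${}_i\cC$. For $M\in{}_i\cC$, let
$$EM=e(*,i)M,\qquad FM=\text{the largest quotient of $M\star P_i$ in ${}_i\cC$}.$$
Then $F$ is left adjoint to $E$ on ${}_i\cC$. The dot of the removed or added strand gives an endomorphism $x$ of each of them. The mirror images of ${}_iR_\beta,{}_i\cC,E,F$ are written ${}^iR_\beta,{}^i\cC,E',F'$.

The projective module ${}_iP_\bw={}_iR_\beta e(\bw)$ represents $N\mapsto e(\bw)N$ on ${}_i\cC$. Therefore
\begin{equation}\label{proj}
{}_iP_{\bw i}\cong F({}_iP_\bw),\qquad {}_iP_{\bw j}\cong{}_iP_\bw\star P_j\quad(j\ne i).
\end{equation}

\begin{lem}\label{kill}
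If $M\in{}_i\cC$, then $\chi(x)$ kills $EM$.
\end{lem}

\begin{proof}
Let $\varphi_re(\bw)$ be $\tau_re(\bw)$ if $m_r\ne m_{r+1}$, and $(1+(z_r-z_{r+1})\tau_r)e(\bw)$ otherwise. Then $\varphi_rz_s=z_{\sigma_r(s)}\varphi_r$, and $\varphi_r^2e(\bw)=e(\bw)$ in the second case. Hence
$$\varphi_{\ell-1}\cdots\varphi_1\,e(i,*)\,\varphi_1\cdots\varphi_{\ell-1}\,e(*,i)=\sum_{m_\ell=i}\pm\chi(z_\ell)e(\bw).$$
The left side kills $M$.
\end{proof}

\begin{prop}[cf.\ \cite{KK,Kas,Ver}]\label{KK}
Let $M,N\in{}_i\cC$, with $M$ of weight $\beta$.
\begin{enumerate}
\item There is a natural exact sequence
$$0\to P_i\star M\sh{n'-n}\to M\star P_i\to FM\to0;$$
\item We have $\ext^k_{R_{\beta+\al_i}}(N,FM)\simeq\ext^k_{R_\beta}(EN,M)$ naturally for all $k$;
\item The functor $E$ preserves finitely generated projective modules.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{std} 4) and Lemmas \ref{kill} and \ref{rees} give
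\begin{equation}\label{two}
\begin{gathered}
\ext^k(N,M\star P_i)=0,\\
\ext^k(N,P_i\star M)\simeq\ext^k_{R_\beta[x]}(EN,M[x])\simeq\ext^{k-1}_{R_\beta}(EN,M).
\end{gathered}
\end{equation}
As $e(i,*)M=0$, the Mackey filtration shows that $e(i,*)(P_i\star M)\cong P_i\boxtimes M$ and $e(i,*)(M\star P_i)\cong P_i\boxtimes M\sh{n'-n}$. Adjunction yields a natural map $P_i\star M\sh{n'-n}\to M\star P_i$ that is bijective after multiplication by $e(i,*)$. Its cokernel is $FM$. Its kernel lies in ${}_i\cC$, so it vanishes by (\ref{two}) with $k=0$. This proves 1), and (\ref{two}) then gives 2).

By 1) the functor $F$ is exact, and by 2) a shift of $F$ is right adjoint to $E$. So $E$ preserves projective modules. It preserves finite generation by Theorem \ref{std} 1) and Lemma \ref{kill}.
\end{proof}

\begin{cor}\label{res}
The $R_\beta$-module ${}_iR_\beta$ has a finite resolution $K_\bullet$ in which $K_0=R_\beta$, and each $K_k$ with $k>0$ is a finite sum of shifts of modules $P_{i\bn}$. Consequently, $\ext^*_{{}_iR_\beta}(M,N)\cong\ext^*_{R_\beta}(M,N)$ for all ${}_iR_\beta$-modules $M,N$.
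\end{cor}

\begin{proof}
We resolve each ${}_iP_\bw$ in this way, with $K_0=P_\bw$, by induction on the length of $\bw$. If $K_\bullet$ resolves ${}_iP_\bw$, then $K_\bullet\star P_j$ resolves ${}_iP_{\bw j}$ for $j\neq i$. By Proposition \ref{KK} 1), the cone of a map $P_i\star K_\bullet\sh{n'-n}\to K_\bullet\star P_i$ resolves ${}_iP_{\bw i}$. Since $\hom(P_{i\bn},N)=0$, projective ${}_iR_\beta$-modules are acyclic for $\hom_{R_\beta}(\bullet,N)$. This gives the second assertion.
\end{proof}

\section{Construction of the reflection functors}\label{sSRF}

Let $e=e_{\gamma,n\al_i}$, so that $eR_\beta e=R_\gamma\boxtimes R_{n\al_i}$. For an $R_\beta$-module $M$, we define an $R_\gamma\otimes\Sym_n$-module
$$\V M=\partial_n\,eM\,\sh{\tbinom n2}.$$
By Theorem \ref{std} 2), this corresponds to $eM$ under a Morita equivalence, and
\begin{equation}\label{mor}
eM\simeq\Pol_n\otimes_{\Sym_n}\V M,\qquad \V M\simeq\hom_{R_{n\al_i}}(\Pol_n,eM).
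\end{equation}
In particular, $\V$ is exact. The shift is chosen so that the pairing $(\partial_n\xi,\partial_nv)\mapsto\xi(\partial_nv)$ gives $\V(M^\vee)\cong(\V M)^\vee$. We call $M$ \emph{negligible} if $\V M=0$.

Let $C_\beta$ be obtained from $R_\gamma$ by adjoining, as central elements, the coefficients of monic polynomials $f$ and $g$ of degrees $n$ and $n'$, subject to
$$f(u)g(u)=\chi(u).$$
We put $C_\beta=0$ if $n$ or $n'$ is negative. Each of $f,g$ determines the other. Thus a $C_\beta$-module is the same as an $R_\gamma\otimes\Sym_n$-module killed by the remainder of $\chi$ modulo $f$.

From a $C_\beta$-module $X$ we form a $C_{\beta-\al_i}$-module and a $C_{\beta+\al_i}$-module:
\begin{align*}
X_f&=X[x]/f(x)X[x],&&\text{with }\ \chi=\tfrac{f(u)}{u-x}\cdot\bigl((u-x)g(u)\bigr),\\
X_g&=X[x]/g(x)X[x],&&\text{with }\ \chi=\bigl((u-x)f(u)\bigr)\cdot\tfrac{g(u)}{u-x}.
\end{align*}
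For modules $X_r$ over $R_{\gamma_r}\otimes\Sym_{n_r}$, we put $X_1\circ X_2=X_1\star X_2\sh{n_1n_2'}$ and let $f$ act as the product $f_1f_2$ of the polynomials of the two factors. If the $X_r$ are $C_{\beta_r}$-modules, this is a $C_{\beta_1+\beta_2}$-module with $g=g_1g_2$.

\begin{prop}\label{V}
\begin{enumerate}
\item For all modules $M_1,M_2$, there is a natural and associative isomorphism $\V M_1\circ\V M_2\cong\V(M_1\star M_2)$;
\item If $M$ is an ${}_iR_\beta$-module, then $\V M$ is a $C_\beta$-module. There are natural isomorphisms $\V EM\simeq(\V M)_f$ and $\V FM\simeq(\V M)_g$ commuting with $x$.
\end{enumerate}
\end{prop}

\begin{proof}
1) The Mackey filtration of $e(M_1\star M_2)$ has one term. It is induced from $eM_1\boxtimes eM_2\sh{n_1(n_2+n_2')}$. In $R_{n\al_i}$ we have
$$\partial_nR_{n\al_i}=\partial_n\C[z_1,\dots,z_n]=\tau_{w'}(\partial_{n_1}R_{n_1\al_i}\boxtimes\partial_{n_2}R_{n_2\al_i}),$$
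where $w'$ exchanges the blocks of sizes $n_1$ and $n_2$. Moreover, $\tau_{w'}$ belongs to a basis of $R_{n\al_i}$ as a right $R_{n_1\al_i}\boxtimes R_{n_2\al_i}$-module. Hence $v_1\otimes v_2\mapsto\tau_w(v_1\otimes v_2)$ induces $\V M_1\star\V M_2\simeq\V(M_1\star M_2)$, where $w$ moves the strands of color $i$ of $M_1$ across all strands of $M_2$. Its degree is $n_1(n_2+n_2')-2n_1n_2+n_1n_2=n_1n_2'$. The central polynomial $f$ acts as $f_1f_2$.

For three factors, the two bracketings give reduced expressions of the same permutation. Whenever two of its strands cross, the one starting on the left has color $i$. So three pairwise crossing strands have colors $(i,i,*)$, and the braid moves produce no error terms. This proves associativity.

2) Put $X=\V M$. If $n=0$, then $EM=0$ and $f=1$. Otherwise $\partial_{n-1}(\Pol_n)=\Sym_{n-1}[x]=\Sym_n[x]/(f(x))$. In both cases (\ref{mor}) gives
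$$\V EM\simeq X[x]/f(x)X[x]=\textstyle\bigoplus_{r<n}Xx^r .$$
Lemma \ref{kill} now shows that the remainder of $\chi$ modulo $f$ kills $X$. This proves the first two claims.

For the last claim we may assume that $n'\geq0$ and that $M$ is finitely generated. By 1) and Proposition \ref{KK} 1), we have an exact sequence
$$0\to X[x]\sh{2n'}\to X[x]\to\V FM\sh n\to0 .$$
On $X[x]$, the remainder of $\chi(u)$ modulo $(u-x)f(u)$ is $g(x)f(u)$. As $FM\in{}_i\cC$, this remainder kills $\V FM$, and so does its leading coefficient $g(x)$. We obtain a surjection $X_g\to\V FM\sh n$. The exact sequence shows that both sides have the same graded dimension.
\end{proof}

\begin{thm}\label{ff}
Let $M,P$ be ${}_iR_\beta$-modules, with $P$ projective. Then $\V$ induces $\hom(M,P)\cong\hom_{C_\beta}(\V M,\V P)$. In particular, $P$ has no nonzero negligible submodule, and ${}_iR_\beta=0$ if $n'<0$.
\end{thm}

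\begin{proof}
Put $A={}_iR_\beta$. The map $Ae\otimes_{eAe}eM\to M$ has negligible kernel and cokernel. So it suffices to show that
\begin{equation}\label{van}
\ext^k_{R_\beta}(N,P)=0\quad\text{for $k\le1$ and all negligible $N\in{}_i\cC$.}
\end{equation}
We prove this for all projective $P$, finitely generated or not, by induction on the height of $\beta$. The case $\beta=0$ is trivial. By (\ref{proj}), we may assume that $P=F\bar P$ or $P=\bar P\star P_j$, with $\bar P$ projective and $j\ne i$. In the first case we apply Proposition \ref{KK} 2), as $EN$ is negligible.

In the second case, put $B=R_{\beta-\al_j}$ and $L=e(j,*)N$. This is a $B[y]$-module with $y=z_1$, and it is negligible over $B$. By Theorem \ref{std} 4), we must show that $\ext^k_{B[y]}(L,\bar P[y])=0$ for $k\le1$. We treat the submodule $L'=B\,e(ji,*)N$ and the quotient $L''=L/L'$ separately.

On $e(ji,*)N$ we have $(z_1-z_2)^{a_{ij}}=\pm\tau_1^2=0$, since $e(i,*)N=0$. So the central monic polynomial $f(y)^{a_{ij}}$ kills $L'$. Lemma \ref{rees} gives
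$$\ext^k_{B[y]}(L',\bar P[y])\simeq\ext_B^{k-1}(L',\bar P).$$
This vanishes for $k\le1$, because $\bar P$ has no nonzero negligible submodule.

The $B$-module $L''$ is a negligible object of ${}_i\cC$. The standard sequence $0\to L''[y]\sh2\to L''[y]\to L''\to0$ gives, up to shifts, an exact sequence
$$\ext_B^{k-1}(L'',\bar P[y])\to\ext^k_{B[y]}(L'',\bar P[y])\to\ext^k_B(L'',\bar P[y]).$$
As $\bar P[y]$ is projective in ${}_i\cC$, the outer terms vanish for $k\le1$ by induction.
\end{proof}

Let $\V'$ be the mirror image of $\V$. If $M$ is an ${}^iR_{s_i\beta}$-module, we regard $\V'M$ as a module over the \emph{same} algebra $C_\beta$, by letting $g$ be the polynomial whose roots are the $n'$ dots of color $i$. The shift $n_1n_2'$ is unchanged when we exchange both $1\leftrightarrow2$ and $n\leftrightarrow n'$. So the mirror image of Proposition \ref{V} reads
\begin{equation}\label{Vp}
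\begin{gathered}
\V'M_1\circ\V'M_2\cong\V'(M_1\star M_2),\\
\V'E'M\simeq(\V'M)_g,\qquad\V'F'M\simeq(\V'M)_f .
\end{gathered}
\end{equation}

\begin{lem}\label{D}
Let $D,P\in{}_i\cC$ be projective, with $D$ of weight $s_i\al_j$ for some $j\ne i$. Then $D\star P$ is projective.
\end{lem}

\begin{proof}
Put $\delta=s_i\al_j$ and let $N\in{}_i\cC$. By Theorem \ref{ff} we have ${}_iR_{\delta+\al_i}=0$, so $\Res_{\delta+\al_i,*}N=0$. Thus $\Res_{\delta,\beta}N$ is an ${}_iR_\delta\boxtimes{}_iR_\beta$-module, where $\beta$ is the weight of $P$. Hence $\hom(D\star P,N)=\hom(D\boxtimes P,\Res_{\delta,\beta}N)$ is exact in $N$.
\end{proof}

\begin{thm}\label{equiv}
There is an equivalence $S_i:{}_i\cC\to{}^i\cC$, taking weight $\beta$ to weight $s_i\beta$, with $\V'S_i\cong\V$. It is unique up to isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{ff} and its mirror image, $\V$ and $\V'$ are fully faithful on finitely generated projective modules. Their essential images $\mathcal S$ and $\mathcal S'$ are therefore closed under direct summands. It suffices to prove $\mathcal S=\mathcal S'$: then $(\V')^{-1}\V$ is an equivalence on these modules, it is the only possible one, and it extends to a Morita equivalence. By symmetry, we need only show $\mathcal S'\subset\mathcal S$.

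This is clear in weight $0$, and we proceed by the mirror image of (\ref{proj}). Suppose that $\V'P'\cong\V P$, with $P,P'$ finitely generated projective. Then
$$\V'F'P'\simeq(\V P)_f\simeq\V EP,$$
which lies in $\mathcal S$ by Proposition \ref{KK} 3). Next let $j\ne i$ and $a=a_{ij}$. The algebra $C_{s_i\al_j}=R_{\al_j}$ is a polynomial ring in one variable. Over it, $\V'P_j$ is free of rank one, and $\V F^aP_j$ is free of rank $a!$ by Proposition \ref{V} 2). So $\V'P_j\cong\V D$ for a finitely generated projective $D$. Then $\V'(P_j\star P')\cong\V(D\star P)$, which lies in $\mathcal S$ by Lemma \ref{D}.
\end{proof}

\begin{cor}\label{rules}
For $M\in{}_i\cC$, we have:
\begin{enumerate}
\item $S_iFM\simeq E'S_iM$, naturally and compatibly with $x$;
\item $S_i(M\star P_j)\cong S_iM\star S_iP_j$ for $j\ne i$, naturally in both factors;
\item $S_i$ is $Z_\gamma$-linear in weight $\beta$;
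\item $S_i(M^\vee)\cong(S_iM)^\vee$ if $M$ is finite-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Let $M$ be finitely generated projective. In 1) and 2), both sides are projective by (\ref{proj}) and the mirror images of Proposition \ref{KK} 3) and Lemma \ref{D}. Their images under $\V'$ are identified by Proposition \ref{V} and (\ref{Vp}), and these identifications lift by full faithfulness. Similarly, 3) holds since $\V$ and $\V'$ are $Z_\gamma$-linear. Now extend from projectives.

For 4), consider $M\mapsto S_i(M^\vee)^\vee$. It is an equivalence between the subcategories of modules with finite-dimensional homogeneous components. So it preserves their Noetherian projective objects, which are the finitely generated projective modules. It intertwines $\V$ and $\V'$, as these commute with duality. By full faithfulness it agrees with $S_i$ on finitely generated projective modules, and hence on finitely generated modules.
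\end{proof}

For an $R_\beta$-module $M$, we now put
$$\T_iM=S_i^{-1}({}^iR_\beta\otimes_{R_\beta}M),\qquad\T_i^*M=S_i\hom_{R_\beta}({}_iR_\beta,M).$$
These functors preserve finite generation, since $R_\beta$ is Noetherian. Theorem \ref{comp} will show that they are the functors of the Introduction.

\begin{thm}\label{adj}
Assertions {\rm1)} and {\rm2)} of Theorem \ref{fmain} hold.
\end{thm}

\begin{proof}
The functor ${}^iR_\beta\otimes\bullet$ is left adjoint to the inclusion of ${}^i\cC$, and $\hom({}_iR_{s_i\beta},\bullet)$ is right adjoint to the inclusion of ${}_i\cC$. This gives 1). By Corollary \ref{res} and its mirror image, the two sides of 2) can be computed in ${}_i\cC$ and ${}^i\cC$, where $S_i$ identifies them.
\end{proof}

\section{Monoidality of the reflection functors}

In this section we write $S=S_i$. For $M,N\in{}_i\cC$, Proposition \ref{V} 1) and (\ref{Vp}) give a natural and associative isomorphism
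$$c:\V'(SM\star SN)\cong\V M\circ\V N\cong\V'S(M\star N).$$

\begin{thm}\label{mon}
There is a natural and associative isomorphism $\theta:SM\star SN\to S(M\star N)$ with $\V'\theta=c$. Thus $S$ and $S^{-1}$ are monoidal, and Theorem \ref{fmain} {\rm4)} holds.
\end{thm}

The proof comes after two lemmas. By the \emph{dots of $\bw$} we mean the endomorphisms of ${}_iP_\bw$ given by right multiplication by the $z_r$, and the endomorphisms they induce under any functor. Let $\bk$ be the word $\bw$ with the letters $i$ deleted, and let $\C[y]=\C[y_1,y_2,\dots]$ be the polynomial ring in the dots of the remaining letters. Then
\begin{equation}\label{H}
\V({}_iP_\bw)\simeq P_\bk\otimes_{\C[y]}H_\bw,
\end{equation}
where $H_\bw$ is a graded quotient of the polynomial ring in the dots of $\bw$, and $H_\bw$ is free over $\C[y]$. Indeed, by (\ref{proj}) and Proposition \ref{V}, appending $j\ne i$ adjoins a variable to both $\C[y]$ and $H_\bw$, and appending $i$ replaces $H_\bw$ by $H_\bw[x]/(g(x))$.

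\begin{lem}\label{scalar}
A surjective homogeneous endomorphism of $\V({}_iP_\bw)\circ\V({}_iP_\bn)$ that commutes with the dots of $\bw$ and $\bn$ is multiplication by a nonzero scalar.
\end{lem}

\begin{proof}
By (\ref{H}), the module has the form $P_\bk\otimes_{\C[y]}H$, where $\bk$ and $y$ now refer to $\bw\bn$, and $H=H_\bw\otimes H_\bn$ is free over $\C[y]$. The endomorphism is determined by the image $v=\sum_w\tau_we(\bk)\otimes h_w$ of $e(\bk)\otimes1$, and $z_rv=vy_r$ for all $r$. If $w$ has maximal length subject to $h_w\ne0$, we get $(y_{w^{-1}(r)}-y_r)h_w=0$ for all $r$, so $w=1$. The endomorphism is thus multiplication by a homogeneous element of $H$. Surjectivity makes this element a unit, hence a scalar.
\end{proof}

\begin{lem}\label{tf}
Let $P\in{}_i\cC$ be finitely generated projective of weight $\beta_1$, and let $\chi_1$ be its polynomial $\chi$.
\begin{enumerate}
\item For every $\C[x]$-module $L$, the operator $\chi_1(x)$ is injective on $P\otimes_\C L$;
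\item If $M$ has no nonzero negligible submodule, then neither has $P\star M$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By (\ref{H}), the central element $\chi_1(0)$ is injective on $\V P$. Its kernel on $P$ is negligible, hence zero. Filter $P\otimes L$ by the degree in $P$. The leading term of $\chi_1(x)$ is then $\chi_1(0)\otimes1$, which is injective.

2) Let $M$ have weight $\beta_2$, and let $N$ be negligible. By Theorem \ref{std} 4), we must show that the image $L$ of any map $\Res_{\beta_2,\beta_1}N\to M\boxtimes P$ is zero. The words in $(e\boxtimes e)N$ consist of four blocks, of weights $\gamma_2,n_2\al_i,\gamma_1,n_1\al_i$. Move the second block across the third and back. This operator factors through $eN=0$. Up to sign it equals $\prod_a\chi_1(x_a)$, where the $x_a$ are the dots of the second block. By 1), it follows that $(e\boxtimes e)L=0$.

So $(e\boxtimes1)L$ is a negligible submodule of a sum of shifts of $P$, and it vanishes. Then $L$ is a negligible submodule of a sum of shifts of $M$, and it vanishes too.
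\end{proof}

\begin{proof}[Proof of Theorem \ref{mon}]
Let $M={}_iP_\bw$ and $N={}_iP_\bn$. We first construct a homogeneous surjection $\theta:SM\star SN\to S(M\star N)$ that commutes with the dots, by induction on the length of $\bn$. The empty word is trivial, and a letter $j\ne i$ is appended by Corollary \ref{rules} 2).

To append $i$, note that $M\star FN$ is a quotient of $M\star N\star P_i$ in ${}_i\cC$, and hence a quotient of $F(M\star N)$. Corollary \ref{rules} 1) gives a surjection
\begin{equation}\label{surj}
E'(SM\star SN)\xrightarrow{E'\theta}E'S(M\star N)\simeq SF(M\star N)\to S(M\star FN)
\end{equation}
that commutes with $x$ and with the dots of $\bw$ and $\bn$. Up to a shift of the last term, the Mackey filtration of its source is
$$0\to E'SM\star SN\to E'(SM\star SN)\to SM\star E'SN\to0 .$$
Let $\chi_1$ be the polynomial $\chi$ of $M$. The operator $\chi_1(x)$ is a polynomial in $x$ and the dots of $\bw$. It kills $E'SM\star SN$, by Corollary \ref{rules} 3) and the mirror image of Lemma \ref{kill}. It is injective on $S(M\star FN)$, by Lemma \ref{tf} 1) and the exactness of $\star$. Hence (\ref{surj}) factors through $SM\star E'SN\simeq SM\star SFN$. This completes the induction.

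By Lemma \ref{scalar}, we can rescale $\theta$ so that $\V'\theta=c$. Its kernel is then negligible. By the mirror image of Lemma \ref{tf} 2), the kernel is zero, so $\theta$ is an isomorphism, of degree zero since $c$ is.

By Lemma \ref{tf} 2), the image under $S$ of a product of finitely generated projective modules has no nonzero submodule killed by $\V'$. So two maps into it are equal once their images under $\V'$ are. Therefore $\theta$ inherits naturality and associativity from $c$ on the modules ${}_iP_\bw$. Extension from projectives finishes the proof.
\end{proof}

\section{The braid relations}\label{sbraid}

\begin{thm}\label{braid}
Let $i\ne j$. If $a_{ij}=0$, then $\T_i\T_j\cong\T_j\T_i$. If $a_{ij}=1$, then $\T_i\T_j\T_i\cong\T_j\T_i\T_j$. The functors $\T_i^*,\T_j^*$ satisfy the same relations.
\end{thm}

Fix $J=\{i,j\}$ with $a_{ij}\le1$. Put ${}_J\cC={}_i\cC\cap{}_j\cC$ and ${}^J\cC={}^i\cC\cap{}^j\cC$, and let ${}_JR_\beta$ be the quotient of $R_\beta$ that corresponds to ${}_J\cC$. The proof of the next lemma is in the spirit of the polytopes of Tingley-Webster \cite{TW}.

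\begin{lem}\label{dom}
Let $(i_1,\dots,i_m)$ be a reduced word of the longest element of $\langle s_i,s_j\rangle$. The composite $\Psi=S_{i_m}\cdots S_{i_1}$ is defined exactly on ${}_J\cC$, and it is an equivalence onto ${}^J\cC$.
\end{lem}

\begin{proof}
For $M\ne0$ of weight $\beta$, let $\Sigma(M)$ be the set of $\al\in\mathbb Z_{\ge0}\al_i+\mathbb Z_{\ge0}\al_j$ with $\Res_{\al,\beta-\al}M\ne0$. It contains $0$. Let $k\in J$ and $M\in{}_k\cC$, and let $\la$ be a real linear form with $\la(\al_k)>0$. We claim that
\begin{equation}\label{max}
\max\nolimits_{\Sigma(M)}\la=\max\nolimits_{\Sigma(S_kM)}\la\circ s_k .
\end{equation}
If $\al$ attains the left maximum, then $\al+\al_k\notin\Sigma(M)$. So $\Res_{\al,\beta-\al}M$ is a module over ${}_kR_\al\boxtimes{}_kR_{\beta-\al}$, and there is a nonzero map ${}_kR_\al\star{}_kR_{\beta-\al}\to M$. Applying the monoidal functor $S_k$ gives $s_k\al\in\Sigma(S_kM)$. If $\al$ attains the right maximum, then $\al-\al_k\notin\Sigma(S_kM)$. So there is a nonzero map ${}^kR_\al\star{}^kR_{s_k\beta-\al}\to S_kM$, and $S_k^{-1}$ gives $s_k\al\in\Sigma(M)$. This proves (\ref{max}).

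Put $\la_r=\mathrm{ht}\circ s_{i_1}\cdots s_{i_r}$. Then $\la_r(\al_{i_{r+1}})>0$ for $r<m$, and $\la_m$ is negative on $\al_i$ and $\al_j$. As long as $M_r=S_{i_r}\cdots S_{i_1}M$ is defined, the number $\mu=\max_{\Sigma(M_r)}\la_r$ is independent of $r$ by (\ref{max}). Taking $r=0$, we see that $\mu=0$ if and only if $M\in{}_J\cC$. If $M_m$ is defined, then $\mu=0$. Conversely, if $\mu=0$ and $M_r$ is defined with $r<m$, then $\al_{i_{r+1}}\notin\Sigma(M_r)$, so $M_{r+1}$ is defined. Hence the domain of $\Psi$ is ${}_J\cC$. The mirror argument shows that the domain of $\Psi^{-1}$ is ${}^J\cC$.
\end{proof}

The two reduced words give equivalences $\Psi_1,\Psi_2$. Then $\Phi=\Psi_2^{-1}\Psi_1$ is a monoidal autoequivalence of ${}_J\cC$ that preserves weights. Corollary \ref{rules} 3), 4) imply:
\begin{itemize}
\item[(a)] $\Phi$ commutes with the sum of the dots of any color outside $J$;
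\item[(b)] If all simple ${}_JR_\delta$-modules are shifts of one self-dual module, then $\Phi$ fixes each of them, and hence their projective covers, up to isomorphism of degree zero.
\end{itemize}

We now enlarge the quiver by a vertex $\bi$ joined to $i$ by one edge, and a vertex $\bj$ joined to $j$ by one edge. The construction of $S_k$ in weight $\beta$ involves only $R_\beta$ and $R_{s_k\beta}$. So the functor $\Phi$ of the new quiver extends that of the old one. Let $\mathcal M$ be the category of all modules whose weights involve only the old vertices $I$. The functor
$$\Theta=S_\bj S_\bi$$
is defined on the whole of $\mathcal M$. It is exact, fully faithful and monoidal (compare the face functors of \cite{MT}).

\begin{lem}\label{rigid}
The functor $\Theta$ takes values in ${}_J\cC$, and $\Phi\Theta\cong\Theta$.
\end{lem}

\begin{proof}
Let $k\in I$. The weight $\delta$ of $\Theta P_k$ is $\al_k$ if $k\notin J$, and $\al_k+\al_{\bar k}$ if $k\in J$. In both cases ${}_JR_\delta=\C[y]$, where $y$ is the dot of a color outside $J$; in the second case ${}_JR_\delta={}^{\bar k}R_\delta$, and the two dots are equal. A reflection is the identity in weights with $n=n'=0$. So $\Theta P_k$ is an indecomposable projective ${}_JR_\delta$-module, and $\Theta$ takes the dot of $P_k$ to $y$ by Corollary \ref{rules} 3). Every object of $\mathcal M$ is a quotient of a sum of shifted products of the $P_k$, so $\Theta(\mathcal M)\subset{}_J\cC$.

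By (a) and (b), there are isomorphisms $\Phi\Theta P_k\cong\Theta P_k$ commuting with the dots. Their products give isomorphisms $\xi:\Phi\Theta R_\beta\to\Theta R_\beta$. As both functors are fully faithful, $\xi$ intertwines the right actions of $R_\beta$ up to a graded automorphism $\phi$ of $R_\beta$. These automorphisms fix the idempotents and the dots. They are compatible with concatenation, since both functors are monoidal.

On two strands, $\tau_1e(kl)$ spans the lowest degree of $e(lk)R_{\al_k+\al_l}e(kl)$. Hence there are scalars $c_{kl}$ such that, in every weight,
$$\phi(\tau_re(\bw))=c_{m_rm_{r+1}}\tau_re(\bw).$$
The relation between dots and crossings gives $c_{kk}=1$. The quadratic relation gives $c_{kl}c_{lk}=1$ for $k\neq l$. Choose a total order on $I$. Then $\phi$ is conjugation by the unit
$$\sum_\bw\Bigl(\prod_{r<s,\ m_r>m_s}c_{m_sm_r}\Bigr)e(\bw).$$
Correcting $\xi$ by this unit makes it $R_\beta$-linear on the right. Now extend from projectives.
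\end{proof}

\begin{proof}[Proof of Theorem \ref{braid}]
Let $M,N$ be modules of a weight $\beta$ that does not involve $\al_\bi$, and write $s_\bi\beta=\beta+b\al_\bi$. Let $\Pi_\bi=\Pol_b$, an indecomposable projective $R_{b\al_\bi}$-module. For the vertex $\bi$, we have $\V N=N$. So the mirror image of (\ref{mor}) gives
$$\hom(\Pi_\bi\star M,S_\bi N)\simeq\hom_{R_\beta}(M,\V'S_\bi N)\cong\hom_{R_\beta}(M,N).$$
Repeat this with $\bj$, and put $\Pi=\Pi_\bj\star\Pi_\bi$. For $M,N\in\mathcal M$ of weight $\beta$, we obtain
$$\hom(\Pi\star M,\Theta N)\simeq\hom(M,N).$$
We have $\Pi\in{}_J\cC$, and $\Phi\Pi\cong\Pi$ by (b) and monoidality. If moreover $M\in{}_J\cC$, then Lemma \ref{rigid} yields
\begin{align*}
\hom(M,N)&\simeq\hom(\Pi\star M,\Theta N)\cong\hom(\Phi\Pi\star\Phi M,\Phi\Theta N)\\
&\cong\hom(\Pi\star\Phi M,\Theta N)\simeq\hom(\Phi M,N),
\end{align*}
naturally in $M$ and $N$. The two shifts cancel. By the Yoneda lemma, $\Phi\cong\mathrm{id}$ for the original quiver, that is, $\Psi_1\cong\Psi_2$.

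The functor $\T_k^*$ applies $S_k$ to the largest submodule in ${}_k\cC$, and $S_k$ preserves lattices of submodules. So $\T^*_{i_m}\cdots\T^*_{i_1}$ applies $\Psi$ to the largest submodule on which $\Psi$ is defined. By Lemma \ref{dom}, this is the largest submodule in ${}_J\cC$, for either reduced word. This proves the relations for $\T_i^*,\T_j^*$. Those for $\T_i,\T_j$ follow by taking left adjoints.
\end{proof}

\section{Comparison with the geometric construction}\label{sgeom}

Let $\fX_\beta$ be the stack of representations $V$ of $(I,\Omega)$ of dimension vector $\beta$. Let $\mathfrak F_\bw\to\fX_\beta$ be the proper map that forgets a composition series whose factors, read from the top, are the vertex simples given by $\bw$. Let $\cL_\bw$ be the direct image of $\C[\dim\mathfrak F_\bw]$, and put $\cL_\beta=\bigoplus_\bw\cL_\bw$. Besides the decomposition theorem \cite{BBD}, we quote two facts.
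\begin{itemize}
\item (Varagnolo-Vasserot \cite{VV}) We have $R_\beta\cong\Ext^\bullet(\cL_\beta,\cL_\beta)$. Here $e(\bw)$ projects to $\cL_\bw$, the dots are the first Chern classes of the composition factors, and $\tau_r$ is given by the correspondence that changes the $r$-th step. In particular, concatenation corresponds to convolution of sheaves.
\item (Lusztig \cite[Proposition 4.2]{Lus91}) Let $i$ be a sink, and let $\bar V\subset V$ be $I$-graded vector spaces of dimension vectors $\beta-\al_i$ and $\beta$. The restriction of $\cL_\beta$ to the space of representations on $\bar V$, extended by zero to $V$, is a sum of shifts of simple summands of $\cL_{\beta-\al_i}$.
\end{itemize}
The algebras of different orientations are identified by changing the signs of crossings according to their two colors. Two such identifications differ by an inner automorphism, as in the proof of Lemma \ref{rigid}.

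Let $i$ be a sink, let $\beta,s_i\beta\in Q^+$, and put $W=\bigoplus_{j\to i}V_j$, with one summand for each arrow. Write $\cL=\cL_\beta$, and let $\cL'$ be the complex $\cL_{s_i\beta}$ of the quiver with the arrows at $i$ reversed. Let $\pi:\fU\to\fX_\gamma$ be the Grassmann bundle of exact sequences
\begin{equation}\label{taut}
0\to V_i'\to W\to V_i\to0,\qquad\dim V_i=n,\quad\dim V_i'=n' .
\end{equation}
It is the open substack of $\fX_\beta$ where $W\to V_i$ is surjective. It is also the open substack, for the reversed quiver, where $V_i'\to W$ is injective. So both $\cL$ and $\cL'$ restrict to $\fU$.

The Morita equivalence of \cite{Kat14,Kat20} is the one in 3) below. Assertion 1) is due to Kato \cite{Kat20}, and 2) goes back to Lusztig \cite{Lus98}.

\begin{thm}\label{comp}
\begin{enumerate}
\item Restriction to $\fU$ induces ${}_iR_\beta\cong\Ext^\bullet_\fU(\cL,\cL)$ and ${}^iR_{s_i\beta}\cong\Ext^\bullet_\fU(\cL',\cL')$;
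\item The complexes $\cL|_\fU$ and $\cL'|_\fU$ generate the same category $\mathcal Q$ under shifts, finite sums and summands;
\item The resulting Morita equivalence, which takes $\Ext^\bullet_\fU(\cP,\cL)$ to $\Ext^\bullet_\fU(\cP,\cL')$ for $\cP\in\mathcal Q$, is isomorphic to $S_i$. In particular, it is independent of the orientation.
\end{enumerate}
\end{thm}

\begin{proof}
1) Dualizing representations exchanges the two claims, so we prove the first. We suppress shifts, and put $\mathsf H(\cF)=\Ext^\bullet_{\fX_\beta}(\cF,\cL)$. Take the resolution $K_\bullet$ of Corollary \ref{res}, and let $N_k=\ker(K_k\to K_{k-1})$. For $k>0$ we have $K_k=\mathsf H(\mathcal K_k)$, where $\mathcal K_k$ is a sum of complexes $\cL_{i\bn}$. These vanish on $\fU$.

We construct complexes $\cF_k$ in the thick subcategory generated by $\cL$, with maps $\cF_k\to\cL$ invertible over $\fU$, and with exact sequences
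$$0\to N_{k+1}\to K_{k+1}\to\mathsf H(\cF_k)\to{}_iR_\beta\to0$$
such that $R_\beta=\mathsf H(\cL)\to\mathsf H(\cF_k)\to{}_iR_\beta$ is the quotient map. Start with $\cF_0=\cL$. The map $K_{k+1}\to\mathsf H(\cF_k)$ comes from a map $\cF_k\to\mathcal K_{k+1}$. Complete it to a triangle $\cF_{k+1}\to\cF_k\to\mathcal K_{k+1}$, which gives
$$0\to{}_iR_\beta\to\mathsf H(\cF_{k+1})\to N_{k+1}\to0 .$$
Lift the surjection $K_{k+2}\to N_{k+1}$ to $\mathsf H(\cF_{k+1})$. The lift sends $N_{k+2}$, a quotient of $K_{k+3}$, into ${}_iR_\beta$. As $\hom(K_{k+3},{}_iR_\beta)=0$, it kills $N_{k+2}$. This gives the next exact sequence. For large $k$, we obtain $\cF=\cF_k$ with $\mathsf H(\cF)={}_iR_\beta$.

It remains to show that $\cF$ vanishes outside $\fU$, since then $\mathsf H(\cF)=\Ext^\bullet_\fU(\cL,\cL)$ by adjunction. Let $\mathfrak Y$ be the stack of representations with a subrepresentation of dimension vector $\beta-\al_i$. It is the quotient of the space of representations on $\bar V$ by a connected group. Let $p:\mathfrak Y\to\fX_\beta$ and $q:\mathfrak Y\to\fX_{\beta-\al_i}$ be the natural maps, and put $\mathcal G=q^*\cL_{\beta-\al_i}$. The image of $p$ is the complement of $\fU$, and $p_*\mathcal G=e(i,*)\cL$. Hence
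$$\Ext^\bullet(p^*\cF,\mathcal G)=e(i,*)\mathsf H(\cF)=0 .$$
By Lusztig's result, the perverse cohomology sheaves of $p^*\cL$ lie in the thick subcategory generated by $\mathcal G$. So does $p^*\cF$, and therefore $p^*\cF=0$.

2) Fix a word $\bk$ of weight $\gamma$. Over $\mathfrak F_\bk$, the bundle $W$ has a partial flag $W=W_0\supset W_1\supset\cdots$. Let $G$ be the parabolic stabilizer of such a flag, and let $\mathrm{Gr}$ be the Grassmannian of subspaces $V_i'\subset W$. We have maps
$$[\mathrm{Gr}/G]\longleftarrow\mathfrak F_\bk\times_{\fX_\gamma}\fU\longrightarrow\fU .$$
Let $\bw$ be obtained by inserting $n$ letters $i$ into $\bk$, the $a$-th one after $t_a$ letters of $\bk$. Let $Y_\bw$ be the variety of chains $W=U_0\supset U_1\supset\dots\supset U_n=V_i'$, with steps of codimension one and $U_a\supset W_{t_a}$. By base change, $\cL_\bw|_\fU$ is, up to shift, the pull-back and push-forward along the above maps of the direct image of $\C$ under $Y_\bw\to\mathrm{Gr}$.

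Each $Y_\bw$ is empty or an iterated projective bundle. Its image is defined by $\mathrm{codim}(V_i'+W_{t_a})\ge a$ for all $a$, and every $G$-orbit closure arises in this way. The orbits are simply connected. By the decomposition theorem, the simple summands of these direct images are thus exactly the intersection complexes of the $G$-orbit closures, up to shift. For $\cL'$, we use instead the chains $V_i'=U_0\supset\dots\supset U_{n'}=0$ with $U_{a-1}\subset W_{t_a}$. They also form iterated projective bundles, and their images run over the same orbit closures. This proves 2).

3) The complex $e\cL|_\fU$ is the direct image of the pull-back of $\pi^*\cL_\gamma[nn'+\binom n2]$ to the complete flag bundle of $V_i$. The projective bundle theorem gives
$$e\Ext^\bullet_\fU(\cP,\cL)\cong\Pol_n\otimes_{\Sym_n}\Ext^\bullet_\fU(\cP,\pi^*\cL_\gamma[nn'])\sh{-\tbinom n2},$$
where $\Sym_n$ acts by the Chern classes of $V_i$. The same applies to $\cL'$ and $V_i'$. We obtain natural isomorphisms of $R_\gamma$-modules
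$$\V\Ext^\bullet_\fU(\cP,\cL)\cong\Ext^\bullet_\fU(\cP,\pi^*\cL_\gamma[nn'])\cong\V'\Ext^\bullet_\fU(\cP,\cL').$$
The polynomial $f$ of the left side acts as the Chern polynomial of $V_i$, and the polynomial $g$ of the right side acts as that of $V_i'$. By (\ref{taut}), their product is the Chern polynomial of $W$, which is $\chi$. So the isomorphisms are $C_\beta$-linear, and the uniqueness in Theorem \ref{equiv} proves 3).
\end{proof}

Together with Theorems \ref{adj}, \ref{mon} and \ref{braid}, this completes the proof of Theorem \ref{fmain}.

\end{document}
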